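# Barenblatt asymptotics for non-divergence gradient diffusion: general data, the asymptotic centre, and the optimal rate

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $n\ge2$ and $p,q>1$, and put
$$\theta=\frac{q-1}{p-1},\qquad d=1+(n-1)\theta,\qquad \lambda=d(q-2)+q .$$
We always assume $\lambda>0$, which is the range condition of Parviainen and Vázquez [PV]. We study viscosity solutions of
$$u_t=F(Du,D^2u):=\theta\,|Du|^{q-2}\big(\Delta u+(p-2)\Delta_\infty^Nu\big)\ \text{ in }\mathbb R^n\times(0,\infty),\qquad u(0)=u_0. \tag{1}$$
This is the equation of [PV], with time rescaled by the factor $\theta$. Set
$$m=\frac{q-2}{q-1},\quad q'=\frac q{q-1},\quad b=\frac d{q'},\quad z(y)=\frac{|y|^{q'}}{q'},\quad L(t)=(\lambda t)^{1/\lambda},\quad E(s)=(1+ms)_+^{1/m}.$$
Here $E(s)=e^s$ if $m=0$, and $E(s)=\infty$ if $m<0$ and $1+ms\le0$. Note that $m<1$, $\lambda=q(1+mb)$ and $E'=E^{1-m}$. The Barenblatt solutions are
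$$B_M(x,t)=L^{-d}E\big(c_M-z(x/L)\big),\qquad 1+mc_M>0,$$
labelled by their $d$-mass $M=\int_0^\infty B_M(r,t)r^{d-1}dr\in(0,\infty)$. We put $B_0=0$ and $B_{-M}=-B_M$.

### Previously known results

The theorem improved here is [PV, Theorem 5.2]: if $u_0\not\equiv0$ is continuous, **nonnegative and compactly supported**, then $t^{d/\lambda}\|u(t)-B_M(t)\|_\infty\to0$ for some $M>0$. No rate is given. As far as I know, this is still the best result for $p\ne q$. The later work on (1) that I recall, such as [KPS, KS], concerns Harnack inequalities and regularity.

More is known in the divergence case $p=q$. There one has convergence for $L^1$ data [KV], rates by entropy methods [DD, ABC], and, for $p<2$, convergence in relative error with rates [BSS, BCS]. These results use the divergence structure, which nonradial solutions of (1) lack when $p\neq q$. This account of the literature is from memory.

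### New results

Let $C_0$ denote the continuous functions on $\mathbb R^n$ that vanish at infinity. Write $f^*(x)=\max_{|y|=|x|}f(y)$ and
$$\mathsf M^+(f)=\int_0^\infty f^*(r)\,r^{d-1}dr,\qquad \mathsf M^-(f)=-\mathsf M^+(-f),\qquad \|f\|_X=\mathsf M^+(|f|).$$
Let $X=\{f\in C_0:\|f\|_X<\infty\}$. The first theorem removes both the sign condition and the support condition.

**Theorem 1.** Let $u_0\in X$. Then $\mathsf M^+(u(t))$ is nonincreasing, $\mathsf M^-(u(t))$ is nondecreasing, and both tend to the same limit $M\in\mathbb R$. Moreover,
$$t^{d/\lambda}\|u(t)-B_M(t)\|_\infty+\|u(t)-B_M(t)\|_X\to0 .$$
If $0\le u_0\not\equiv0$, then $M>0$. Conversely, if $u_0\in C_0\setminus X$ is radial and nonnegative, then $t^{d/\lambda}u(0,t)\to\infty$.

For rates we assume that $u_0$ is continuous and
$$|u_0|\le B_K(\cdot,T_0)\quad\text{for some }K,T_0>0. \tag{H}$$
This means compact support if $q>2$, a Gaussian bound if $q=2$, and $u_0=O(|x|^{-q/(2-q)})$ if $q<2$. Let $\gamma_2$ be the positive root of
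$$\gamma\,\big(\gamma+d(q-1)-q\big)=\frac{2n(q-1)^2}{p-1},$$
and put
$$\gamma_*=\min\{\lambda,\gamma_2\}.$$
We show in Section 4 that $\gamma_2>1$.

**Theorem 2.** Assume (H) and $M>0$. If $q\le2$, assume also $u_0\ge0$. (All data considered in [PV] qualify.) Then there is $a\in\mathbb R^n$ such that, for every $0<\gamma<\gamma_*$, some $C$, and all large $t$,
$$t^{d/\lambda}\,\|u(\cdot,t)-B_M(\cdot-a,t)\|_\infty\le Ct^{-\gamma/\lambda}. \tag{2}$$
In addition:

1. If $q>2$ and $R_M(t)$ is the radius of the support of $B_M(t)$, then $\{u(t)>0\}$ lies between the balls with centre $a$ and radii $R_M(t)\pm Ct^{(1-\gamma)/\lambda}$. So the *unrescaled* distance from the free boundary to the Barenblatt sphere centred at $a$ tends to zero.
2. If $q<2$, then $\|u(\cdot,t)/B_M(\cdot-a,t)-1\|_\infty\le Ct^{-\gamma/\lambda}$.
3. If $\lambda\le1$, one may take $a=0$. If $\lambda>1$, which includes all $q\geq2$, then $a$ is unique and, uniformly in $x$,
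$$u=B_M-a\cdot DB_M+o\big(t^{-(d+1)/\lambda}\big).$$
In this case the error in the theorem of [PV] is $O(t^{-1/\lambda})$, and it has exactly this order unless $a=0$.

**Theorem 3.** The exponent $\gamma_*$ is optimal for all admissible $n,p,q$. That is, for each $\gamma>\gamma_*$ there is $0\le u_0\not\equiv0$ satisfying (H) for which (2) fails for every $a$.

For example, for the normalized $3$-Laplacian in the plane, the optimal power is $\gamma_*/\lambda=(1+\sqrt{33})/8$. I make no claim at the endpoint $\gamma=\gamma_*$.

To my knowledge all three theorems are new for $p\ne q$, and Theorems 2 and 3 are new even for $p=q>2$.

The Lyapunov functionals of Section 3 are modelled on $L^1$-contraction arguments such as [OR]. The blow-up scheme of Section 5 is in the style of [Si, Se]. The linearized spectrum is analogous to that for fast diffusion [DM].

## 2. Tools

Equation (1) is invariant under isometries, time translations, $u\mapsto-u$, addition of constants, and the scaling
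$$u\mapsto h\,u(\mu x,h^{q-2}\mu^qt),\qquad h,\mu>0. \tag{3}$$
This scaling maps $B_M$ to $B_{h\mu^{-d}M}$. We use three published results.

**(F1)** [OS]. A subsolution and a supersolution that are ordered on the parabolic boundary of a bounded cylinder are ordered inside. Locally uniform limits of solutions are solutions. Each bounded, uniformly continuous $u_0$ has a unique solution $u(t)=S_tu_0$ that is bounded and uniformly continuous on every finite time strip.

**(F2)** [IJS]. For a bounded solution in a cylinder, $u$ and $Du$ are Hölder continuous in $(x,t)$ on interior subcylinders. The Hölder norms and exponent depend only on $n,p,q$, the cylinders, and a bound for $|u|$.

**(F3)** [PV, Theorem 4.2 and Proposition 4.4]. Each $B_M$ is a solution. Radial solutions $v$ are weak solutions of $v_t=r^{1-d}(r^{d-1}|v_r|^{q-2}v_r)_r$, including across $r=0$. Hence, for $0<t_1<t_2$,
$$\int_0^R\big(v(r,t_2)-v(r,t_1)\big)r^{d-1}dr=\int_{t_1}^{t_2}R^{d-1}|v_r|^{q-2}v_r(R,t)\,dt. \tag{4}$$

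We need three consequences.

**Comparison.** If $u_0\in C_0$, then $u\to0$ as $|x|\to\infty$, uniformly on bounded time intervals. Indeed, any limit of translates of $u$ going to infinity is a solution with zero data.

Comparison between a continuous subsolution $u_1$ and supersolution $u_2$ extends to unbounded cylinders and to the regions $\{|x-a|<R(t)\}$ and $\{|x-a|>R(t)\}$, with $R>0$ continuous. In unbounded regions we require $\limsup_{|x|\to\infty}(u_1-u_2)\le0$ uniformly in time. To see this, add $\eta>0$ to $u_2$. The inequality then holds near infinity and near the lateral boundary, so (F1) applies successively on finitely many short cylinders. In particular, $S_t$ preserves order and is a sup-norm contraction on $C_0$.

**(R) Regularity.** Where $Du\ne0$, a solution solves a linear, locally uniformly parabolic equation whose coefficients are Hölder by (F2). It is therefore smooth there, by Schauder theory. Likewise, if solutions $u_j$ converge locally uniformly to $u$, they converge in $C^\infty_{\rm loc}(\{Du\neq0\})$.

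**(SC) Strong comparison.** Let two solutions be ordered in a backward cylinder with top centre $(x_0,t_0)$. Suppose they agree at this point and have nonzero gradient there. Then they agree in a smaller backward cylinder. Indeed, their gradients coincide at the point. By (R), their difference solves a linear uniformly parabolic equation nearby, and the strong maximum principle applies.

## 3. Proof of Theorem 1

### Step 1. Radial data in $X$ conserve their $d$-mass

First let $f$ be radial with compact support, and let $v=S_tf$. Then $|v(t)|\le B_K(t+T_0)$ for suitable $K,T_0$. We claim that the right side of (4) tends to $0$ as $R\to\infty$.

- For $q>2$, the support of $v$ is bounded on bounded time intervals.
- For $q=2$, (F2) and homogeneity give Gaussian decay of $v_r$.
- For $q<2$, the solutions $R^{q/(2-q)}v(Rx,t)$ are uniformly bounded on $\{1/2<|x|<2\}\times(0,t_2+1)$. By (F2), $|v_r(R,t)|\le CR^{-2/(2-q)}$ on $[t_1,t_2]$. So the flux is $O(R^{-\lambda/(2-q)})$.

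Letting $R\to\infty$ and then $t_1\to0$ gives conservation.

For general radial $f\in X$, take radial cutoffs $\chi_k\uparrow1$. Then $S_t(\chi_kf)\to S_tf$ uniformly. Conservation follows by monotone convergence if $f\ge0$. In general it follows by dominated convergence, with majorant $S_t|f|$.

### Step 2. Monotone quantities

By comparison, for $s<t$,
$$|u(t)|^*\le S_{t-s}\big(|u(s)|^*\big),\qquad u(t)^*\le S_{t-s}\big(u(s)^*\big).$$
For $A>0$ and $s>0$ we also have
$$\max\{u(t)^*,B_A(t)\}\le S_{t-s}\max\{u(s)^*,B_A(s)\}. \tag{5}$$
By Step 1, the quantities $\|u(t)\|_X$, $\mathsf M^+(u(t))$ and
$$H_A(t)=\mathsf M^+\big(\max\{u(t),B_A(t)\}\big)$$
are nonincreasing. They are bounded below, so they converge. The same applies to $-u$.

### Step 3. Decay

If $f$ is $\Lambda$-Lipschitz, then following the outward ray from a point where $|f|>2h$ shows that
$$\|f\|_\infty>2h\quad\Longrightarrow\quad\|f\|_X\ge \frac hd\Big(\frac h\Lambda\Big)^d. \tag{6}$$
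By (F2) and (6), there is $\eta>0$ such that any solution with $|u|\le1$ and $\|u(1)\|_X\le\eta$ satisfies $\|u(1)\|_\infty\le1/2$.

Suppose $\|u(t_0)\|_\infty\le h$. Apply this fact to $h^{-1}u(\mu x,t_0+h^{2-q}\mu^qt)$, where $\eta h\mu^d=\|u_0\|_X$. We get
$$\|u(t_0+Ch^{-\lambda/d})\|_\infty\le h/2.$$
Summing these waiting times over dyadic values of $h$ gives $\|u(t)\|_\infty\le Ct^{-d/\lambda}$.

### Step 4. Compactness

Let $u_k(x,t)=k^du(kx,k^\lambda t)$. By Step 3 and (F2), every sequence $k\to\infty$ has a subsequence along which $u_k$ converges locally uniformly in $\mathbb R^n\times(0,\infty)$ to a solution $v$.

Put $f=|u_0|^*$. Given $\varepsilon>0$, choose a radial, compactly supported $g$ with $0\le g\le f$ and $\|f-g\|_X<\varepsilon$. Then, for suitable $K,T_0$,
$$|u(t)|\le B_K(t+T_0)+(S_tf-S_tg).$$
The last term is radial and nonnegative, and its mass is less than $\varepsilon$. Thus, for fixed $t$, the tails of $u_k(t)$ are uniformly small in $\|\cdot\|_X$.

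Hence $u_k(t)\to v(t)$ in $\|\cdot\|_X$. The convergence is also uniform, by (F2) and (6). By (F2) and uniqueness, $v(t)=S_{t-s}v(s)$ for $0<s<t$.

### Step 5. Rigidity

Fix $A>0$ and put $V=\max\{v^*,B_A\}$. The mass of $V(t)$ is $\lim_kH_A(k^\lambda t)$, which does not depend on $t$. By (5), $V(t)\le S_{t-s}V(s)$, and both sides have the same mass. So they are equal, and **$V$ is a solution**.

*Claim.* If $v^*=B_A>0$ at some $(x_0,t_0)$ with $x_0\ne0$, then $v(t_0)=B_A(t_0)$ on the set $G=\{x\neq0:B_A(x,t_0)>0\}$.

Let $Z$ be the set of $x\in G$ for which $v=v^*=B_A$ at $(x,t_0)$. It is nonempty and relatively closed. Let $x\in Z$. Since $DB_A(x,t_0)\ne0$ and $V\geq B_A$, (SC) gives $V=B_A$ in a backward cylinder at $(x,t_0)$. In that cylinder $v\le v^*\le B_A$. A second use of (SC) gives $v=v^*=B_A$ in a smaller cylinder. So $Z$ is open. The set $G$ is connected because $n\ge2$, and the claim follows.

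We deduce that $v(1)=B_A(1)$ for some $A\in\mathbb R$. We may assume $v(1)\not\equiv0$ and, after a change of sign, that $v(1)$ is positive somewhere.

- If $q=2$, then $A\mapsto B_A(x_0,1)$ takes all positive values. The claim applies with $G=\mathbb R^n\setminus\{0\}$.
- If $q<2$, this map takes all values in $(0,B_\infty(x_0))$, where $B_\infty(x)=C|x|^{-q/(2-q)}$. The continuous ratio $v(1)^*/B_\infty$ tends to $0$ at the origin and is positive somewhere. So it takes a value in $(0,1)$, and the claim applies as before.
- If $q>2$, apply the claim to $v$ or $-v$ on any sphere $\{|x|=r\}$ on which $v(1)\not\equiv0$. It gives $A\ne0$ with $v(1)=B_A(1)$ on the ball $\{B_A(1)\ne0\}$, which contains that sphere. The value $v(0,1)$ determines $A$, so all such spheres give the same $A$.

By Step 4, $A=\lim\mathsf M^+(u(t))=\lim\mathsf M^-(u(t))$. This number $M$ does not depend on the subsequence. Hence $u_k(1)\to B_M(1)$ uniformly and in $X$, which is the asserted convergence.

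### Step 6. The remaining assertions

The uniform convergence shows that $M$ is monotone in $u_0$. It also shows that $M$ is unchanged when data satisfying (H) are translated.

A nontrivial $u_0\ge0$ lies above a translate of a radial bump, so $M>0$. A radial $0\le u_0\in C_0\setminus X$ lies above compactly supported radial data of arbitrarily large mass. This gives the converse statement. ∎

## 4. The linearized equation

For $a\in\mathbb R^n$ and $\tau=\log L(t)$, put
$$U^a(y,\tau)=e^{d\tau}u\big(a+e^\tau y,\ e^{\lambda\tau}/\lambda\big).$$
Then $U_\tau=F(DU,D^2U)+y\cdot DU+dU$. Where $U^a>0$, define the pressure $P^a$ by $U^a=E(P^a)$. We have $(E')^{q-1}=E$ and $E(P)/E'(P)=1+mP$. So, wherever $DP\ne0$,
$$P_\tau=(1+mP)\big(F(DP,D^2P)+d\big)+|DP|^q+y\cdot DP. \tag{7}$$

Let $z_*=1/m$ if $m>0$, and $z_*=\infty$ otherwise. Put $I=(0,z_*)$ and $\Omega=\{y:z(y)\in I\}$. We linearize (7) in $\Omega$ at the stationary solution $P=-z$, using polar coordinates $y=r\omega$.

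At $P=-z$ we have $|DP|=r^{q'-1}$ and $F=-d$. The variation of $|DP|$ in the direction $w$ is $-w_r$. The variation of $\Delta^N_\infty P$ is $w_{rr}$, because $\omega$ is an eigenvector of $D^2z$. The linearized operator is therefore
$$\mathcal Aw=(1-mz)\,r^{2-q'}\Big[(q-1)w_{rr}+\frac{d(q-1)-1}{r}w_r+\frac\theta{r^2}\Delta_\omega w\Big]-(q-1)rw_r .$$
In the variable $z$ this reads
$$\mathcal A=\mathcal L_b+\frac{\theta(1-mz)}{q'z}\Delta_\omega,\qquad \mathcal L_\beta g:=q\big[(1-mz)(zg''+\beta g')-zg'\big].$$
We also have the divergence form
$$\mathcal L_\beta g=\frac{q\,(\Psi_\beta g')'}{\rho_\beta},\qquad \Psi_\beta=z^\beta E(-z),\qquad\rho_\beta=z^{\beta-1}E'(-z). \tag{8}$$

On spherical harmonics of degree $\ell$, the operator $\mathcal A$ acts as
$$\mathcal A_\ell=\mathcal L_b-q\kappa_\ell\frac{1-mz}z,\qquad\kappa_\ell=\frac{\theta\,\ell(\ell+n-2)}{qq'}.$$
Put $\sigma_0=0$. For $\ell\ge1$, let $\sigma_\ell$ be the positive root of $\sigma(\sigma+b-1)=\kappa_\ell$. The sequence $\sigma_\ell$ is strictly increasing, with $q\sigma_1=1$ and $q\sigma_2=\gamma_2$. In particular $\gamma_2>1$. Direct substitution gives
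$$\mathcal A_\ell(z^{\sigma_\ell}g)=z^{\sigma_\ell}\big(\mathcal L_{b+2\sigma_\ell}-q\sigma_\ell\big)g. \tag{9}$$
We will also use the implication
$$\lambda>1\ \Longrightarrow\ m>-1. \tag{10}$$
Indeed, if $q<2$, then $1<\lambda<2q-2$ gives $q>3/2$.

**Lemma 4.** Let $\mathcal K$ be a linear second-order operator on $I$ with continuous coefficients and positive leading coefficient. Let $f$ be a classical solution of $f_s=\mathcal Kf$ for $s\le0$, with $|f|\le e^{-\gamma s}W(z)$ and $W$ continuous. Suppose there are $\Lambda>\gamma$ and positive $\Phi,\Theta\in C^2(I)$ such that:

- $\mathcal K\Phi\le-\Lambda\Phi$ on $I$;
- $\mathcal K\Theta\le-\Lambda\Theta$ near both endpoints, and $W/\Theta\to0$ at both endpoints.

Then $f\equiv0$.

*Proof.* Fix $\Lambda'\in(\gamma,\Lambda)$. For large $N$, the function $\Xi=\Theta+N\Phi$ satisfies $\mathcal K\Xi\le-\Lambda'\Xi$ and $W\le C\Xi$ on $I$. On $I\times[s_0,0]$, the inequality
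$$|f|\le Ce^{-\gamma s_0}e^{-\Lambda'(s-s_0)}\,\Xi$$
holds at $s=s_0$ and near the endpoints. By the maximum principle it holds everywhere. Let $s_0\to-\infty$. ∎

**Lemma 5 (Liouville theorem).** Let $0<\gamma<\lambda$. Let $f$ be a smooth solution of $f_s=\mathcal A_\ell f$ on $I\times(-\infty,0]$ with $|f|\le Ce^{-\gamma s}(1+z)$.

(a) If $\ell\ge1$ and $\gamma<q\sigma_\ell$, then $f=0$.

(b) If $\ell=1$ and $\lambda>1$, then $f$ is a constant multiple of $e^{-s}z^{1/q}$.

(c) If $\ell=0$ and $\int_If\rho_b\,dz=0$ for all $s$, then $f=0$.

*Proof of (a).* We apply Lemma 4 with $\Phi=z^{\sigma_\ell}$, using (9). For small $\varepsilon>0$, choose $\Theta$ as follows.

- Near $0$, take $\Theta=z^{-\varepsilon}$. Then $\mathcal A_\ell\Theta/\Theta\sim q[\varepsilon(\varepsilon+1-b)-\kappa_\ell]/z\to-\infty$.
- If $m>0$, take $\Theta=(1-mz)^{-\varepsilon}$ near $z_*$. Then $\mathcal A_\ell\Theta/\Theta\sim q\varepsilon[(1+\varepsilon)m-1]/(1-mz)\to-\infty$.
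- If $m\le0$, take $\Theta=z^{1+\varepsilon}$ near $\infty$. Then $\limsup\mathcal A_\ell\Theta/\Theta\le-q(1+\varepsilon)(1+m(b+\varepsilon))<-\gamma$.

*Proof of (b) and (c).* Put $\sigma=\sigma_\ell$, $\beta=b+2\sigma$ and $g=z^{-\sigma}f$. By (9),
$$g_s=\mathcal L_\beta g-q\sigma g.$$
In both cases it suffices to prove $g_z=0$. We may replace $f$ by its time average over $[s-\eta,s]$, and let $\eta\to0$ at the end. So we may assume
$$|g|+|g_s|\le Ce^{-\gamma s}z^{-\sigma}(1+z). \tag{11}$$

*A bound for $g_z$.* We have $1+m(b+\sigma)>0$. Indeed, this number is $\lambda/q$ in case (c), and it is $(\lambda+m)/q$ in case (b), where (10) applies. Hence $J(z)=z^{b+\sigma}E(-z)$ tends to $0$ at both endpoints. Its derivative is
$$J'=z^{b+\sigma-1}E'(-z)\big[(b+\sigma)(1-mz)-z\big].$$
By (8) and (11), $|(\Psi_\beta g_z)_z|\le Ce^{-\gamma s}|J'|$ near the endpoints. So, for each $s$, the flux $\Psi_\beta g_z$ has a finite limit at each endpoint. We show that both limits vanish.

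Suppose the limit at $z_*$ is nonzero. If $m>0$, then $g$ is unbounded there, because $1/m>1$. If $m\le0$, then $z^\sigma|g_z|\ge c/J\to\infty$, so $|g|/z^{1-\sigma}\to\infty$. Both conclusions contradict (11).

In case (b), a nonzero limit at $0$ gives $|g|\ge cz^{1-\beta}$ near $0$. This contradicts (11), because $\beta-1-\sigma=(d-1)/q'>0$. In case (c), the two limits are equal, because $\int_I g_s\rho_b\,dz=0$.

Integrating from the endpoints now gives $|\Psi_\beta g_z|\le Ce^{-\gamma s}J$. That is, $h=g_z$ satisfies $|h|\le Ce^{-\gamma s}z^{-\sigma}$ on $I$.

*Vanishing of $h$.* Differentiating the equation for $g$ gives $h_s=\mathcal Kh$, where
$$\mathcal Kh=q\big[(1-mz)(zh''+(\beta+1)h')-(1+m)zh'-(1+m\beta+\sigma)h\big].$$
One computes
$$\frac{\mathcal Kz^{-\nu}}{z^{-\nu}}=-\frac{q\nu(\beta-\nu)}z-\Gamma(\nu),\qquad \Gamma(\nu)=q\sigma+q(1-\nu)\big(1+m(\beta-\nu)\big).$$
We apply Lemma 4. Near $0$ take $\Theta=z^{-\sigma-\varepsilon}$, so that $\mathcal K\Theta/\Theta\to-\infty$.

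If $m>0$, then $\Gamma(0)\ge\lambda$, and we take $\Phi=1$. Near $z_*$ we take $\Theta=(1-mz)^{-\varepsilon}$. Then $\mathcal K\Theta/\Theta\sim q\varepsilon(\varepsilon m-1)/(1-mz)\to-\infty$.

If $m\le0$, then $\Gamma(\sigma)=\lambda$ in case (c), and $\Gamma(\sigma)=\lambda+(2-q)(d-1)/q\ge\lambda$ in case (b). We take $\Phi=z^{-\sigma}$. Near $\infty$ we take $\Theta=z^{-\sigma+\varepsilon}$. Then $\mathcal K\Theta/\Theta\to-\Gamma(\sigma-\varepsilon)<-\gamma$ for small $\varepsilon$.

In all cases Lemma 4 gives $h=0$. ∎

## 5. Proof of Theorem 2

By (3) we may assume $c_M=0$. Let $\delta(\tau,a)$ be the least $\delta\geq 0$ such that
$$E\big(-z-\delta(1+z)\big)\le U^a(\cdot,\tau)\le E\big(-z+\delta(1+z)\big)\quad\text{in }\mathbb R^n, \tag{12}$$
with $\delta(\tau,a)=\infty$ if there is none. We shall find $a$ such that
$$\delta(\tau,a)=O(e^{-\gamma\tau})\quad\text{for all }0<\gamma<\gamma_*. \tag{13}$$

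We begin with four elementary facts. In them, $\delta$ and $h$ are small.

**(E1)** If $\delta(\tau,a)\le\delta$ and $|a-a'|\le he^\tau$, then $\delta(\tau,a')\le C(\delta+h)$. This follows from $|z(y+\xi)-z(y)|\le C|\xi|(1+z(y))$ for $|\xi|\le1$.

**(E2)** If $\delta(\tau,a)\le\delta$ and $\delta(\tau,a')\le\delta$, then $|a-a'|\le C\delta e^\tau$. Indeed, by (12), the set $\{x:e^{d\tau}u>1/2\}$ lies between balls of radii $e^\tau(r_0\pm C\delta)$ about each of the two centres. Here $r_0$ is a fixed number.

**(E3)** For a fixed small $\delta_0$ and $\delta\le\delta_0$,
$$\big|E(-z\pm\delta(1+z))-E(-z)\big|\le\delta\,(1+z)E'(\delta_0-z/2).$$
The factor multiplying $\delta$ is bounded and integrable against $z^{b-1}dz$, which is a constant multiple of $r^{d-1}dr$. If $m<0$, this factor is at most $CE(-z)$.

**(E4)** With $\varepsilon=t'/t>-1$, the time-shifted solution $B_K(x-a,t+t')$ becomes, in the variables $(y,\tau)$,
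$$E\Big(\frac{(1+\varepsilon)^{-dm/\lambda}-1}{m}+(1+\varepsilon)^{-dm/\lambda}c_K-(1+\varepsilon)^{-1/(q-1)}z\Big).$$
If $m=0$, the first term is read as $-\frac d\lambda\log(1+\varepsilon)$. For $K=M$, the argument of $E$ is
$$-z+\frac{\varepsilon}{q-1}(z-z_0)+O(\varepsilon^2)(1+z),\qquad z_0=\frac{d(q-1)}\lambda\in I.$$

### Step 1. $\delta(\tau,0)\to0$

By Theorem 1, $U^0\to E(-z)$ uniformly. It remains to control the tail or the support.

*Case $q\le2$.* Choose a ball centred at some $x_0$, and $t_1,c>0$, such that $u\ge c$ on the closed ball for $0\le t\le t_1$. For small $k>0$, we have $B_k(\cdot-x_0,t)\le c$ on the boundary of the ball for $t\le t_1$, and everywhere for $t=t_1$. Outside the ball, this Barenblatt solution vanishes at $t=0$. As in [PV], comparison first outside the ball and then in $\mathbb R^n$ gives
$$B_k(x-x_0,t)\le u(x,t)\le B_K(x,t+T_0)\qquad(t\ge t_1).$$
By (E4) and the inequality in (E1), $|P^0+z|\le C+o(1)z$. Also $P^0+z\to0$ locally uniformly. Together these give $\delta(\tau,0)\to0$.

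*Case $q>2$.* For $|e|=1$ and $l>0$, consider the plane wave
$$\Big[m\,(l/t_0)^{1/(q-1)}\big(r+lt/t_0-x\cdot e\big)\Big]_+^{1/m}.$$
It is $C^1$, it is a classical solution where positive, and its time derivative vanishes elsewhere. So it is a solution.

Suppose $u(t_0)\le0$ on $\{|x|\ge r\}$, and $u\le h$ on $\{|x|\ge r\}\times[t_0,2t_0]$. Take $l^q=m^{1-q}h^{q-2}t_0$ and compare $u$ with the plane wave in each half-space $\{x\cdot e>r\}$. We get $u(2t_0)\le0$ on $\{|x|\ge r+2l\}$. The same statement holds for $-u$. Note that $h=o(L^{-d})$ gives $l=o(L)$.

Let $R_\pm(t)=\sup\{|x|:\pm u(x,t)>0\}$, with $\sup\emptyset=0$. By (H), $R_\pm=O(L)$. By Theorem 1 and the preceding paragraph,
$$R_+(2t)\le\max\{R_+(t),R_M(2t)\}+o(L(t)),\qquad R_-(2t)\le R_-(t)+o(L(t)).$$
Divide by $L(2t)=2^{1/\lambda}L(t)$ and take upper limits. This gives $\limsup R_+/R_M\le1$ and $R_-/L\to0$.

Since $U^0$ is eventually positive on a fixed ball about the origin, it follows that $u\ge0$ for large $t$. Uniform convergence and the bound on $R_+$ now give $\delta(\tau,0)\to0$.

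### Step 2. Blow-up

Fix $0<\gamma<\gamma_*$. If $\lambda>1$, we may assume $\gamma>1$, and we put $\mathcal C=\mathbb R^n$. If $\lambda\le1$, then $\gamma<1$, and we put $\mathcal C=\{0\}$.

For integers $k\ge k_0$, with $k_0$ large, define
$$\delta_k=\inf_{a\in\mathcal C}\ \sup_{k-1\le\tau\le k}\delta(\tau,a),\qquad\varepsilon_k=\delta_k+e^{-\gamma k}.$$
By Step 1, $\varepsilon_k\to0$. Choose $a_k\in\mathcal C$ with $\delta(\tau,a_k)\le\varepsilon_k$ on $[k-1,k]$. By (E2), $e^{-k}a_k\to0$ and
$$|a_{k+1}-a_k|\le Ce^k(\varepsilon_k+\varepsilon_{k+1}). \tag{14}$$

We claim that $e^{\gamma k}\varepsilon_k$ is bounded. Suppose it is not. Then there is a sequence of integers $j\to\infty$ along which
$$e^{\gamma j}\varepsilon_j\to\infty,\qquad\varepsilon_k\le\varepsilon_je^{\gamma(j-k)}\quad(k_0\le k\le j).$$
In particular,
$$\delta_j/\varepsilon_j\to1. \tag{15}$$

If $\gamma>1$, summing (14) gives $|a_j-a_k|\le Ce^k\varepsilon_je^{\gamma(j-k)}$. If $\gamma<1$, this bound is trivial. By (E1), for each fixed $T$ and all large $j$,
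$$\delta(j+s,a_j)\le C_1\varepsilon_je^{-\gamma s}\qquad(-T\le s\le0), \tag{16}$$
with $C_1$ independent of $T$. Set
$$w_j(y,s)=\frac{P^{a_j}(y,j+s)+z(y)}{\varepsilon_j}.$$

By Theorem 1 and (R), $P^{a_j}(\cdot,j+\cdot)\to-z$ in $C^\infty_{\rm loc}(\Omega\times\mathbb R)$. Subtract the equations (7) for $P^{a_j}$ and for $-z$. This shows that $w_j$ solves a linear parabolic equation whose coefficients converge locally smoothly to those of $\mathcal A$.

By (16) and Schauder estimates, a subsequence converges locally smoothly on $\Omega\times(-\infty,0]$ to a function $w$ with
$$w_s=\mathcal Aw,\qquad |w|\le C_1e^{-\gamma s}(1+z).$$

### Step 3. After recentring, $w=0$

Apply Lemma 5(a) and (b) to the spherical harmonic coefficients of $w$. Since $Dz=(q'z)^{1/q}\omega$, we obtain
$$w=w_0(z,s)+e^{-s}\,\xi\cdot Dz(y)$$
for some $\xi\in\mathbb R^n$. If $\gamma<1$, then $\xi=0$.

Replace $a_j$ by $a_j+\varepsilon_je^j\xi\in\mathcal C$. This replaces $y$ by $y+\varepsilon_je^{-s}\xi$ in $P^{a_j}$, so the new limit is $w_0$. Estimate (16) persists with a larger $C_1$. This follows from (E1), because $e^{-s}\le e^{-\gamma s}$ when $\gamma>1$ and $s\le0$.

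Next apply Theorem 1 to the translated data $u_0(a_j+\cdot)$, which have the same limiting mass $M$. It gives
$$\mathsf M^-(Q_j)\le0\le\mathsf M^+(Q_j),\qquad Q_j=\frac{U^{a_j}(\cdot,j+s)-E(-z)}{\varepsilon_j}.$$
Locally uniformly in $\Omega$, $Q_j$ converges to the radial function $E'(-z)w_0$. On each sphere with $z>z_*$, it vanishes for large $j$.

By (16), (E3) and dominated convergence, both $\mathsf M^\pm(Q_j)$ tend to the same positive multiple of $\int_Iw_0\rho_b\,dz$. So this integral is zero for every $s\le0$. Lemma 5(c) gives $w_0=0$.

### Step 4. The origin, the free boundary and the tail

We now know that $w_j\to0$ on compact subsets of $\Omega\times(-\infty,0]$. We extend this improvement to all of $\mathbb R^n$, using exact solutions as barriers.

Fix $0<z_1<z_0<z_2<z_*$. Choose $c_0>0$ such that
$$c_0(1+z)\le|z-z_0|\le c_0^{-1}(1+z)\quad\text{for }z\in[0,z_1]\cup[z_2,\infty).$$
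Put $N=2C_1c_0^{-1}e^{-(\lambda-\gamma)T}$. Since $\gamma<\lambda$, we can fix $T>1$ so large that $Ne^\lambda/c_0\le1/4$.

Use (E4) with $K=M$, $a=a_j$ and $t'=\pm(q-1)N\varepsilon_je^{\lambda j}/\lambda$. It gives exact solutions $E(P_j^\pm)$ with
$$P_j^\pm=-z\pm N\varepsilon_je^{-\lambda s}(z-z_0)+O(\varepsilon_j^2)(1+z),\qquad-T\le s\le0.$$
For large $j$,
$$E(P_j^-)\le U^{a_j}(\cdot,j+s)\le E(P_j^+)\quad\text{on }\{z\ge z_2\}\times[-T,0].$$
Indeed, at $s=-T$ this follows from (16) and the choice of $N$. On $z=z_2$ it follows from $w_j\to0$. Comparison gives it in the whole region.

The same argument, with $P_j^+$ and $P_j^-$ interchanged, works on $\{z\le z_1\}$. In both regions, for $-1\le s\le0$,
$$|P_j^\pm+z|\le\big(\tfrac14+o(1)\big)\varepsilon_j(1+z).$$
On $\{z_1\le z\le z_2\}\times[-1,0]$ we have $w_j\to0$ uniformly. Therefore $\delta_j\le\varepsilon_j/2$ for large $j$. This contradicts (15) and proves the claim.

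### Step 5. Conclusion

We have shown that $\varepsilon_k\le Ce^{-\gamma k}$. If $\lambda\le1$, this is (13) with $a=0$.

If $\lambda>1$, then (14) shows that $a_k$ converges to some $a$, with $|a_k-a|\le Ce^{(1-\gamma)k}$. By (E1), $\delta(\tau,a)=O(e^{-\gamma\tau})$. By (E2), the point $a$ does not depend on $\gamma\in(1,\gamma_*)$. So (13) holds.

Estimate (2) and assertion 2 follow from (13) and (E3). Assertion 1 follows from (12) and (13).

Finally, the profile $E(-z(y))$ has a bounded, uniformly continuous gradient. Hence
$$B_M(\cdot-a,t)=B_M-a\cdot DB_M+o\big(t^{-(d+1)/\lambda}\big)$$
uniformly in $x$. Together with (2) for some $\gamma>1$, this gives the expansion in assertion 3 and the uniqueness of $a$. ∎

## 6. Proof of Theorem 3

If $\gamma>\lambda$, take $u(t)=B_M(t+1)$. Its maximum differs from that of $B_M(\cdot-a,t)$ by at least $ct^{-d/\lambda-1}$ for large $t$. So (2) fails for every $a$.

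It remains to treat the case $\gamma_2<\gamma\le\lambda$. Fix $\gamma'\in(\gamma_2,\gamma)$. Let $\Sigma=\{y_1>|y_2|\}$, and let $\pi$ be the reflection that exchanges the first two coordinates.

### Step 1. A strict subsolution of the linearized equation

Put $\beta=b+2\sigma_2$. We claim that $\int dz/\Psi_\beta$ diverges at both ends of $I$.

At $0$ this holds because $\beta>1$. At $z_*$ it is clear if $m\ge0$. If $m<0$, then $\sigma_2<\lambda/q<1$. Also, by (10),
$$1+m(b+\sigma_2)=(\lambda+m\gamma_2)/q>0.$$
So $\Psi_\beta\asymp z^{\beta+1/m}$ at infinity, with $\beta+1/m<\sigma_2<1$. This proves the claim.

The operator $\mathcal A$ is symmetric with respect to $\rho_b\,dz\,d\omega$. Let $\chi$ be Lipschitz with compact support in $I$. The function $\chi(z)z^{\sigma_2}(\omega_1^2-\omega_2^2)$ vanishes on $\partial(\Sigma\cap\Omega)$. By (8) and (9), its Rayleigh quotient for $-\mathcal A$ on $\Sigma\cap\Omega$ is
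$$\gamma_2+q\,\frac{\int\Psi_\beta\,\chi'^2\,dz}{\int\rho_\beta\,\chi^2\,dz}.$$
Take $\chi=1$ on a fixed interval, and let it decrease slowly to $0$, linearly in the variable $\int dz/\Psi_\beta$. By the claim, the quotient can be made less than $\gamma'$.

Hence some smooth domain $G\Subset\Sigma\cap\Omega$ has principal Dirichlet eigenvalue $\Lambda<\gamma'$. Let $\phi>0$ be the eigenfunction, and put $\psi=\phi+\eta\phi^2$. With $(a_{ik})$ the leading coefficients of $\mathcal A$,
$$(\mathcal A+\gamma')\psi=\phi\big[\gamma'-\Lambda+\eta(\gamma'-2\Lambda)\phi\big]+2\eta\sum a_{ik}\phi_i\phi_k.$$
By Hopf's lemma, $D\phi\neq0$ on $\partial G$. So, for small $\eta>0$,
$$(\mathcal A+\gamma')\psi>0\quad\text{on }\overline G. \tag{17}$$

### Step 2. The solution

Let $B$ be the Barenblatt solution with $c_M=0$, and fix $x_0\in G$. Choose $0\le\zeta\in C_c^\infty(\Omega\cap\{|x_1|>|x_2|\})$, even in each coordinate, with $\zeta(x_0)=1$. Let $v$ solve the equation for $t\ge t_0=1/\lambda$, with
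$$v(t_0)=B(t_0)+\varepsilon\zeta.$$
Then $v$ is even in each coordinate, so $v=v\circ\pi$ on $\partial\Sigma$. By comparison, $v\ge v\circ\pi$ in $\Sigma$.

Near $\operatorname{supp}\zeta$, the function $B$ is smooth with nonzero gradient. So $B+\varepsilon\zeta\pm C\varepsilon(t-t_0)$ are a supersolution and a subsolution on $[t_0,t_0+1]$, with $C$ independent of small $\varepsilon$. It follows that there is $t_1>t_0$, independent of $\varepsilon$, with
$$v(x_0,t_1)>v(\pi x_0,t_1),\qquad x_0/L(t_1)\in G.$$
Put $\tau_1=\log L(t_1)$.

By comparison, $B\le v\le B_{K_\varepsilon}$, where $c_{K_\varepsilon}\to0$ as $\varepsilon\to0$. Let $P$ be the pressure of $v$ centred at the origin. By (R) and scaling, as $\varepsilon\to0$ we have $P\to-z$ in $C^2$ on compact subsets of $\Omega$, uniformly for $\tau\ge\tau_1$.

Thus $V=P-P\circ\pi\ge0$ solves a linear equation $V_\tau=\mathcal A^\varepsilon V$ near $\overline G$ for $\tau\geq\tau_1$, and its coefficients are uniformly close to those of $\mathcal A$. Fix $\varepsilon$ so small that (17) also holds for $\mathcal A^\varepsilon$.

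By the strong maximum principle, $V>0$ on $\overline G$ at time $\tau_1+1$. The maximum principle then gives $V\ge ce^{-\gamma'\tau}\psi$ in $G$ for all later times. Consequently $u(t)=v(t+t_0)$ satisfies
$$\|u(t)-u(t)\circ\pi\|_\infty\ge ct^{-(d+\gamma')/\lambda}\quad\text{for large }t. \tag{18}$$

The datum of $u$ is nonnegative and satisfies (H). Suppose (2) held for some $a$. By evenness it would also hold for $-a$. Since $\gamma>1$, this forces $a=0$. Then $\|u(t)-u(t)\circ\pi\|_\infty=O(t^{-(d+\gamma)/\lambda})$, which contradicts (18). ∎

## References

Apart from classical linear theory, the proofs use only [OS], [IJS] and [PV], as stated in (F1)–(F3).

- [ABC] M. Agueh, A. Blanchet, J. A. Carrillo, *Large time asymptotics of the doubly nonlinear equation in the non-displacement convexity regime*, J. Evol. Equ. (2010).
- [BCS] M. Bonforte, I. Chlebicka, N. Simonov, *Refined asymptotics for the Cauchy problem for the fast p-Laplace evolution equation*, arXiv (2024).
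- [BSS] M. Bonforte, N. Simonov, D. Stan, *The Cauchy problem for the fast p-Laplacian evolution equation. Characterization of the global Harnack principle and fine asymptotic behaviour*, J. Math. Pures Appl. (2022).
- [DD] M. Del Pino, J. Dolbeault, *Asymptotic behavior of nonlinear diffusions*, Math. Res. Lett. (2003).
- [DM] J. Denzler, R. McCann, *Fast diffusion to self-similarity: complete spectrum, long-time asymptotics, and numerology*, Arch. Ration. Mech. Anal. (2005).
- [IJS] C. Imbert, T. Jin, L. Silvestre, *Hölder gradient estimates for a class of singular or degenerate parabolic equations*, Adv. Nonlinear Anal. (2019).
- [KPS] T. Kurkinen, M. Parviainen, J. Siltakoski, *Elliptic Harnack's inequality for a singular nonlinear parabolic equation in non-divergence form*, Bull. Lond. Math. Soc. (2023).
- [KS] T. Kurkinen, J. Siltakoski, *Intrinsic Harnack's inequality for a general nonlinear parabolic equation in non-divergence form*, Potential Anal. (2024).
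- [KV] S. Kamin, J. L. Vázquez, *Fundamental solutions and asymptotic behaviour for the p-Laplacian equation*, Rev. Mat. Iberoamericana (1988).
- [OR] S. Osher, J. Ralston, *L¹ stability of travelling waves with applications to convective porous media flow*, Comm. Pure Appl. Math. (1982).
- [OS] M. Ohnuma, K. Sato, *Singular degenerate parabolic equations with applications to the p-Laplace diffusion equation*, Comm. Partial Differential Equations (1997).
- [PV] M. Parviainen, J. L. Vázquez, *Equivalence between radial solutions of different parabolic gradient-diffusion equations and applications*, arXiv (2018); Ann. Sc. Norm. Super. Pisa (2020).
- [Se] J. Serra, *Regularity for fully nonlinear nonlocal parabolic equations with rough kernels*, Calc. Var. (2015).
- [Si] L. Simon, *Schauder estimates by scaling*, Calc. Var. (1997).
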